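# Mapping class group invariants from Lagrangian algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A commutative symmetric Frobenius algebra $F$ in a modular finite tensor category determines a vector in each of Lyubashenko's mapping class group representations with boundary labels $F$. We prove that, for indecomposable $F$, these vectors are invariant at all genera and non-zero on all surfaces with boundary if and only if $F$ is Lagrangian. The category need not be semisimple or an enveloping category, no separability is assumed, and the characteristic is arbitrary. In characteristic zero and for simple $F$, invariance of the torus partition function alone implies invariance at every genus. As a consequence we classify consistent systems of bulk correlators, up to summands that vanish beyond genus one, and obtain such a system from every pivotal indecomposable exact module category over a modular category.

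## 1 Introduction

A modular finite tensor category $\mathcal D$, semisimple or not, provides projective representations of the mapping class groups of all compact oriented surfaces [L2]. In conformal field theory these describe conformal blocks, and the correlators of bulk fields are invariant vectors in them. Without semisimplicity, that is, for logarithmic theories, such vectors have been difficult to find.

Fuchs, Schweigert and Stigner [FSS] constructed invariants at every genus when $\mathcal D$ is the category of bimodules over a factorizable ribbon Hopf algebra $H$. Their bulk algebra is the coregular bimodule, possibly twisted by a ribbon automorphism. They left open both the extension to other categories and the determination of all solutions. Fuchs and Schweigert [FS1] then showed that systems of correlators compatible with mapping classes and sewing correspond to *modular Frobenius algebras*. These are commutative symmetric Frobenius algebras obeying one further equation on the one-holed torus. For semisimple enveloping categories that equation had been solved by Kong and Runkel [KR, Thm. 3.4].

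The strongest non-semisimple result we know is due to Woike [W]. For $\mathcal D=\mathcal C\boxtimes\mathcal C^{\rm rev}$ he constructs open-closed correlators from any *special* symmetric Frobenius algebra in the modular category $\mathcal C$. He also classifies open-closed systems subject to a bulk-boundary compatibility condition. Hofer and Runkel [HR] develop a three-dimensional approach. A wider class of bulk algebras, one for each pivotal module category, was proposed in [FS2], where the genus-zero constraints are verified.

In this paper we solve the genus-one equation for simple algebras in an arbitrary modular category. The solutions are exactly the Lagrangian algebras with trivial twist. We also show that an indecomposable algebra which is not simple has vanishing correlators from genus two on. This recovers the theorem of [FSS], proves modularity of the bulk algebras of [FS2], and gives solutions that the construction of [W] does not produce.

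The proof compares two natural endomorphisms of the identity functor on $F$-modules. One has local image, and the other factors through copies of $F$. Invariance under the $S$-transformation says that they are proportional. A comparison of this kind, between idempotents, underlies [KR]. Here the endomorphisms may be nilpotent, and we replace the use of dimensions and traces by arguments with projective covers and a density lemma.

Section 2 fixes notation and lists the results we use. The main result, Theorem 3.1, is stated in Section 3. Section 4 collects identities that are applied in Section 5 to prove it. Section 6 treats sewing, module categories and examples.

We consider bulk correlators only. We do not classify the solutions that vanish beyond genus one; Remark 3.2 shows that this would include the classification of numerical modular invariants.

## 2 Background

### 2.1 Modular categories and Frobenius algebras

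The field $\Bbbk$ is algebraically closed. Let $\mathcal D$ be a finite ribbon category over $\Bbbk$, taken to be strict, with simple unit $\mathbf 1$, braiding $c$ and twist $\theta$. The duality morphisms are $d_X:X^\vee\otimes X\to\mathbf 1$ and $b_X:\mathbf 1\to X\otimes X^\vee$. We write composition as juxtaposition and identity morphisms as $1$. The monodromy is $\mu_{X,Y}=c_{Y,X}c_{X,Y}$, so that $\theta_{X\otimes Y}=\mu_{X,Y}(\theta_X\otimes\theta_Y)$.

The tensor product is exact, and projective objects are injective and form a tensor ideal [EO]. We assume that $\mathcal D$ is *modular*: every $Y$ with $\mu_{X,Y}=1$ for all $X$ is a direct sum of copies of $\mathbf 1$.

Let $(F,m,\eta,\Delta,\varepsilon)$ be a non-zero commutative symmetric Frobenius algebra in $\mathcal D$, and set $e=\Delta\eta$. Then
$$\Delta=(m\otimes1)(1\otimes e)=(1\otimes m)(e\otimes1).\tag{2.1}$$
A commutative Frobenius algebra is symmetric iff $\theta_F=1$, and it is then cocommutative [FFRS, Prop. 2.25].

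The right $F$-modules $(M,r)$ form a finite abelian category $\mathcal D_F$. For $X\in\mathcal D$, the object $X\otimes M$ is a module through its second factor. By commutativity, $\ell=r\,c_{F,M}$ is a left action that commutes with $r$. Since $\theta_F=1$,
$$r':=r\,\mu_{M,F}=\ell\,c_{M,F}=\theta_M\,r\,(\theta_M^{-1}\otimes1)\tag{2.2}$$
is a second right action. The module is *local* if $r'=r$, or equivalently if $\theta_M$ is $F$-linear.

An algebra is *simple* if it has no ideals besides $0$ and itself, and *indecomposable* if it is not a product of two non-zero algebras.

**Definition 2.1** ([DR]). A non-zero commutative algebra $A$ is *Lagrangian* if every local $A$-module is a direct sum of copies of $A$.

A minimal ideal is a simple local module, so Lagrangian algebras are simple. We use two structural results.

* **(A)** An algebra in a finite tensor category with no non-zero nilpotent ideal is a finite product of simple algebras, and such products are exact algebras [CSZ, Thm. 7.1].
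* **(B)** The local modules over a simple commutative algebra $A\in\mathcal D$ form a finite tensor category of Frobenius–Perron dimension $\operatorname{FPdim}(\mathcal D)/\operatorname{FPdim}(A)^2$. This is [SY1] combined with (A); see also [SY2].

By (B), a simple commutative $A$ has $\operatorname{FPdim}(A)^2\le\operatorname{FPdim}(\mathcal D)$, with equality iff $A$ is Lagrangian.

### 2.2 The handle Hopf algebra

The coend $K=\int^XX^\vee\otimes X$, with dinatural family $\iota_X$, is a Hopf algebra in $\mathcal D$. Its coproduct, counit and antipode are given by
$$\Delta_K\iota_X=(\iota_X\otimes\iota_X)(1\otimes b_X\otimes1),\qquad \varepsilon_K\iota_X=d_X,\qquad \gamma\iota_X=\iota_{X^\vee}(u_X\otimes1)c_{X^\vee,X},$$
where $u_X:X\to X^{\vee\vee}$ is the Drinfeld isomorphism. As in [FSS, §2.2], define
$$\begin{gathered}T\iota_X=\iota_X(1\otimes\theta_X),\qquad \mathcal O(\iota_X\otimes\iota_Y)=(\iota_X\otimes\iota_Y)(1\otimes\mu_{X,Y^\vee}\otimes1),\\ Q_Y(\iota_X\otimes1_Y)=(\iota_X\otimes1_Y)(1\otimes\mu_{X,Y}),\qquad \rho_Y=(\varepsilon_K\otimes1)Q_Y .\end{gathered}$$
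Then $\rho_Y$ is an action of $K$ on $Y$, natural in $Y$. Modularity is equivalent to non-degeneracy of the Hopf pairing $\omega=(\varepsilon_K\otimes\varepsilon_K)\mathcal O$ [Sh2].

The following facts are from [L1, KL]. There is a non-zero two-sided integral $\Lambda:\mathbf 1\to K$, unique up to a scalar, and
$$\gamma\Lambda=\Lambda,\qquad \omega(\gamma\otimes1)=\omega(1\otimes\gamma)=(\varepsilon_K\otimes\varepsilon_K)\mathcal O^{-1},\qquad \omega\,c_{K,K}(\gamma\otimes\gamma)=\omega.\tag{2.3}$$
The morphism $S=(\varepsilon_K\otimes1)\mathcal O(1\otimes\Lambda)=(\omega\otimes1)(1\otimes\Delta_K\Lambda)$ satisfies $S^2=\zeta\gamma^{-1}$ and $(ST)^3=\kappa S^2$ with $\zeta,\kappa\in\Bbbk^\times$. Rescaling $\Lambda$ rescales $\kappa$ by the same factor. We fix $\Lambda$ by requiring
$$(ST)^3=S^2.\tag{2.4}$$
By (2.3),
$$\bar S:=(\varepsilon_K\otimes1)\mathcal O^{-1}(1\otimes\Lambda)=S\gamma=\zeta S^{-1}.\tag{2.5}$$

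A morphism $f:K\to Y$ is determined by the natural family
$$\hat f_X=(1_X\otimes f\iota_X)(b_X\otimes1_X):X\to X\otimes Y .$$
We write $s_X:X\to X\otimes K$ for the family belonging to $\bar S$.

### 2.3 Representations of mapping class groups

Put $E_Y=Q_Y(T\otimes\theta_Y)=(T\otimes\theta_Y)Q_Y$, so that
$$E_Y(\iota_X\otimes1_Y)=(\iota_X\otimes1_Y)(1_{X^\vee}\otimes\theta_{X\otimes Y}).\tag{2.6}$$
The mapping class group of the surface of genus $g$ with $n$ holes acts projectively on $\operatorname{Hom}(K^{\otimes g},F^{\otimes n})$. By [L2], in the form of [FSS, Prop. 2.4], the action is generated by the following operators.

1. Post-composition with the twist of one factor $F$, or with the braiding of two adjacent factors.
2. Pre-composition with $S$, $T$ or $S^{-1}TS$ on one factor $K$.
3. Pre-composition with $\mathcal O(T\otimes T)$ on two adjacent factors $K$.
4. Pre-composition with $1_{K^{\otimes g-k}}\otimes E_Y$, where $Y=K^{\otimes k-1}$.
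5. For $1\le j<n$, the operator that uses duality to turn $f$ into $f^\flat:K^{\otimes g}\otimes{}^\vee(F^{\otimes n-j})\to F^{\otimes j}$, pre-composes with $1_{K^{\otimes g-k}}\otimes E_Y$ for $Y=K^{\otimes k-1}\otimes{}^\vee(F^{\otimes n-j})$, and transforms back.

A vector is *invariant* if all these operators fix it.

## 3 Invariants and Lagrangian algebras

Write $m^{(g)}:F^{\otimes g}\to F$ and $\Delta^{(n)}:F\to F^{\otimes n}$ for the iterated product and coproduct, with $m^{(0)}=\eta$ and $\Delta^{(0)}=\varepsilon$. The morphisms introduced in [FSS, §3] make sense for any $F$. They are
$$z=m(\rho_F\otimes1)(1_K\otimes e):K\to F,\qquad \mathrm{Cor}_{g,n}=\Delta^{(n)}\,m^{(g)}\,z^{\otimes g}.\tag{3.1}$$
Thus $z=\mathrm{Cor}_{1,1}$, and $\mathrm{Cor}_{1,0}=\varepsilon z$ is the torus partition function.

**Theorem 3.1.** *Let $\mathcal D$ be a modular finite tensor category over an algebraically closed field, and let $F\in\mathcal D$ be an indecomposable commutative symmetric Frobenius algebra. The following are equivalent.*

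* (a) *$F$ is Lagrangian.*
* (b) *$\mathrm{Cor}_{g,n}$ is invariant for all $g,n\ge0$, and non-zero whenever $n\ge1$.*
* (c) *For at least one pair with $g\ge2$ and $n\ge1$, the vector $\mathrm{Cor}_{g,n}$ is non-zero and spans a line preserved by the mapping class group.*
* (d) *$F$ is simple and $\mathrm{Cor}_{1,1}S\in\Bbbk\,\mathrm{Cor}_{1,1}$.*

*In characteristic zero they are also equivalent to*

* (e) *$F$ is simple and $\mathrm{Cor}_{1,0}S\in\Bbbk\,\mathrm{Cor}_{1,0}$.*

**Remark 3.2.** Simplicity cannot be dropped from (d) or (e). Let $Y$ have trivial twist, and let $F=\mathbf 1\oplus(Y\oplus Y^\vee)\oplus\mathbf 1$, in degrees $0,1,2$. Define the products in degree one by $d_Y$ and $d_Yc_{Y,Y^\vee}$. This is an indecomposable commutative symmetric Frobenius algebra, with $\varepsilon$ the projection to degree two.

The proof of Proposition 5.4 shows that $z$ takes values in degree two. By Proposition 5.1, all $\mathrm{Cor}_{g,n}$ are therefore invariant as soon as $\varepsilon z$ is $S$-invariant. That is a condition on the character of $Y$ alone.

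## 4 Auxiliary identities

Define a natural endomorphism of the identity functor of $\mathcal D$ by $\lambda_Y=\rho_Y(\Lambda\otimes1_Y)$. Part (i) of the next lemma is the known cutting property of the integral; compare [KL, DGGPR].

**Lemma 4.1.** (i) *Each $\lambda_Y$ factors through a direct sum of copies of $\mathbf 1$, and $\lambda_Y\ne0$ for some $Y$.*

(ii) *$\lambda_{X\otimes Y}=(1_X\otimes\rho_Y)(s_X\otimes1_Y)$.*

*Proof.* (i) Since $\Lambda$ is an integral, $\rho_Y(1_K\otimes\lambda_Y)=\varepsilon_K\otimes\lambda_Y$. Composing with $\iota_X$ gives $\mu_{X,Y}(1\otimes\lambda_Y)=1\otimes\lambda_Y$. By modularity, the image of $\lambda_Y$ is a sum of copies of $\mathbf 1$. Moreover
$$\omega(1_K\otimes\iota_Y)=d_Y(\rho_{Y^\vee}\otimes1_Y).\tag{4.1}$$
So $\lambda=0$ would give $\omega(\Lambda\otimes1)=0$, contrary to non-degeneracy.

(ii) We have
$$\mu_{W,X\otimes Y}=(c_{X,W}\otimes1)(1\otimes\mu_{W,Y})(c_{W,X}\otimes1),\qquad (d_W\otimes1_X)(1\otimes c_{X,W})=(1_X\otimes d_W)(c_{X,W^\vee}^{-1}\otimes1).$$
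Together these give
$$\rho_{X\otimes Y}(\iota_W\otimes1)=(1_X\otimes d_W\otimes1_Y)(\mu_{X,W^\vee}^{-1}\otimes\mu_{W,Y})(c_{W^\vee\otimes W,X}\otimes1_Y).$$
Define $G_X\in\operatorname{End}(X\otimes K)$ by $G_X(1\otimes\iota_W)=(1\otimes\iota_W)(\mu^{-1}_{X,W^\vee}\otimes1_W)$. The last display says that $\rho_{X\otimes Y}=(1_X\otimes\rho_Y)(G_Xc_{K,X}\otimes1_Y)$. Compose with $\Lambda$ and use $s_X=G_X(1_X\otimes\Lambda)$, which is the definition of $\bar S$. ∎

For $F$-modules $M,M'$ and a morphism $\varphi:M\to M'$ in $\mathcal D$, set
$$\operatorname{Av}(\varphi)=r_{M'}(\varphi r_M\otimes1)(1_M\otimes e).$$
This is the classical averaging map of a Frobenius algebra. By (2.1),
$$\operatorname{Av}(\varphi)\,r_M=r_{M'}(\varphi r_M\otimes1)(1\otimes\Delta)=r_{M'}(\operatorname{Av}(\varphi)\otimes1),\tag{4.2}$$
so $\operatorname{Av}(\varphi)$ is $F$-linear. Also $\operatorname{Av}(1_X\otimes\varphi)=1_X\otimes\operatorname{Av}(\varphi)$, and $\operatorname{Av}(h\varphi h')=h\operatorname{Av}(\varphi)h'$ for $F$-linear $h,h'$. The two endomorphisms to be compared are
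$$\Pi_M=r(r'\otimes1)(1_M\otimes e)=\operatorname{Av}(\theta_M)\,\theta_M^{-1},\qquad N_M=\operatorname{Av}(\lambda_M).$$
When $m\Delta=1$, the first is the projector onto the local part used in [KO, FFRS].

**Lemma 4.2.** *$\Pi$ and $N$ are natural endomorphisms of the identity functor of $\mathcal D_F$. The image of $\Pi_M$ is local, and $N_M$ factors in $\mathcal D_F$ through a direct sum of copies of $F$.*

*Proof.* Naturality is clear. Since $\ell$ and $r$ commute,
$$r'(r\otimes1)=\ell(1\otimes r)c_{M\otimes F,F}=r(r'\otimes1)(1\otimes c_{F,F}).$$
By cocommutativity we therefore also have $\Pi_M=r'(r\otimes1)(1\otimes e)$. Thus $\Pi_M$ is the average of $1_M$ both as a morphism $(M,r')\to(M,r)$ and as a morphism $(M,r)\to(M,r')$. By (4.2),
$$\Pi_Mr'=r(r'\otimes1)(1\otimes\Delta)=r(\Pi_M\otimes1),\qquad \Pi_Mr=r'(r\otimes1)(1\otimes\Delta)=r'(\Pi_M\otimes1).$$
The two middle terms agree, again by cocommutativity. Hence $\Pi_M$ is $F$-linear and $r=r'$ on its image.

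By Lemma 4.1(i), $\lambda_M$ is a sum of composites $aa'$ with $a':M\to\mathbf 1$ and $a:\mathbf 1\to M$. Each $\operatorname{Av}(aa')$ is the composite of the $F$-linear maps $(a'r\otimes1)(1\otimes e):M\to F$ and $r(a\otimes1):F\to M$. ∎

**Lemma 4.3.** *For every local module $L$ and every $X\in\mathcal D$,*
$$\Pi_{X\otimes L}=(1_X\otimes\ell)(\hat z_X\otimes1_L),\tag{4.3}$$
$$\operatorname{Av}(\rho_L)=\ell(z\otimes1_L)Q_L,\tag{4.4}$$
$$N_{X\otimes L}=(1_X\otimes\operatorname{Av}(\rho_L))(s_X\otimes1_L).\tag{4.5}$$

*Proof.* By (3.1), $\hat z_X=(1_X\otimes m)(\mu_{X,F}\otimes1)(1_X\otimes e)$. Expanding $\mu_{X\otimes L,F}$ gives
$$r'_{X\otimes L}=(1_X\otimes\ell)(\mu_{X,F}\otimes1_L)(1_X\otimes c_{L,F}).$$
Locality means $r=\ell c_{L,F}$, and so
$$r(\ell\otimes1)=\ell(1\otimes r)=\ell(m\otimes1_L)(1_F\otimes c_{L,F}).$$
Insert both formulas into the definition of $\Pi_{X\otimes L}$. Since $(1\otimes c_{L,F})(c_{L,F}\otimes1)(1_L\otimes e)=e\otimes1_L$, we obtain (4.3).

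Since $\theta_X\otimes\theta_L$ is $F$-linear,
$$\operatorname{Av}(\mu_{X,L})=\operatorname{Av}(\theta_{X\otimes L})(\theta_X\otimes\theta_L)^{-1}=\Pi_{X\otimes L}\,\mu_{X,L}.$$
With (4.3) this gives
$$\operatorname{Av}(\rho_L)(\iota_X\otimes1)=(d_X\otimes1)(1\otimes\operatorname{Av}(\mu_{X,L}))=\ell(z\iota_X\otimes1)(1\otimes\mu_{X,L}),$$
which is (4.4). Finally, (4.5) is the average of Lemma 4.1(ii). ∎

Put $w=z\bar S$, so that $\hat w_X=(1_X\otimes z)s_X$. We have $z=\operatorname{Av}(\rho_F)(1_K\otimes\eta)$, so the case $L=F$ of the lemma yields
$$\hat z_X=\Pi_{X\otimes F}(1_X\otimes\eta),\qquad \hat w_X=N_{X\otimes F}(1_X\otimes\eta).\tag{4.6}$$

We say that $f:K\to F$ *splits* if every $f\iota_X$ is a finite sum of morphisms $m(\alpha\otimes\beta)$ with $\alpha:X^\vee\to F$ and $\beta:X\to F$.

**Lemma 4.4.** *The morphism $w$ splits. More precisely, for each $X$ there are $p\ge0$ and morphisms $a_i:\mathbf 1\to X\otimes F$ and $\beta_i:X\to F$ with*
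$$\hat w_X=\sum_{i=1}^p(1_X\otimes m)(a_i\otimes\beta_i),\qquad w\iota_X=\sum_{i=1}^pm(\alpha_i\otimes\beta_i),\tag{4.7}$$
*where $\alpha_i=(d_X\otimes1)(1\otimes a_i)$, and each of the families $(\alpha_i)$ and $(\beta_i)$ is linearly independent. For some $X$ one has $p>0$.*

*Proof.* Write $\lambda_{X\otimes F}=\sum_{i=1}^pa_ia_i'$ with $a_i':X\otimes F\to\mathbf 1$ and $p$ minimal. Then $(a_i)$ and $(a'_i)$ are linearly independent. Put $\beta_i=(a_i'\otimes1)(1_X\otimes e)$. The maps $a\mapsto\alpha$ and $a'\mapsto\beta$ are linear bijections. By (4.6),
$$\hat w_X=(1\otimes m)(\lambda_{X\otimes F}\otimes1)(1\otimes e),$$
which gives (4.7). If $\lambda_X\ne0$, then $\lambda_{X\otimes F}\ne0$, because $1_X\otimes\eta$ is a monomorphism. ∎

**Lemma 4.5.** *Suppose that $f$ splits. For every morphism $y:Y\to F$ and every local module $L$,*
$$\begin{gathered}fT=f,\qquad m(f\otimes f)\mathcal O=m(f\otimes f),\\ m(f\otimes y)E_Y=m(f\otimes y),\qquad \ell(f\otimes1_L)Q_L=\ell(f\otimes1_L).\end{gathered}$$

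*Proof.* Compose with the dinatural family and treat each summand $m(\alpha\otimes\beta)$ separately. The first identity follows from $\beta\theta_X=\theta_F\beta=\beta$. The second follows from
$$m(\beta\otimes\alpha')\mu_{X,W^\vee}=m\mu_{F,F}(\beta\otimes\alpha')=m(\beta\otimes\alpha')$$
for $\alpha':W^\vee\to F$. The third follows from (2.6) and $m(\beta\otimes y)\theta_{X\otimes Y}=\theta_F\,m(\beta\otimes y)$. The fourth follows from $\ell\mu_{F,L}=r\mu_{L,F}c_{F,L}=\ell$. ∎

**Lemma 4.6** (Density). *Let $F$ be simple, let $\xi_1,\dots,\xi_p:Y\to F$ be linearly independent, and let $L$ be an $F$-module.*

(i) *The morphism $Y\otimes L\to L^{\oplus p}$ with components $\ell(\xi_i\otimes1)$ is an epimorphism.*

(ii) *If morphisms $j_i:Z\to L$ in $\mathcal D$ satisfy $\sum_i\ell(\xi_i\otimes j_i)=0$, then all $j_i$ vanish.*

*Proof.* By commutativity, $F$ is simple both as a left and as a right module. A proper submodule of $F^{\oplus p}$ is therefore annihilated by a non-zero linear combination of the projections. Hence
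$$\big(m(\xi_i\otimes1)\big)_i:Y\otimes F\to F^{\oplus p},\qquad \big(m(1\otimes\xi_i)\big)_i:F\otimes Y\to F^{\oplus p}$$
are epimorphisms.

For (i), pre-compose the given morphism with $1_Y\otimes\ell$. The result is the first epimorphism tensored with $L$, followed by the epimorphism $\ell^{\oplus p}$.

For (ii), act with $F$ from the left to get $\sum_i\ell(m(1\otimes\xi_i)\otimes j_i)=0$. Cancelling the second epimorphism gives $\ell(1_F\otimes j_i)=0$ for each $i$. Composing with $\eta$ gives $j_i=0$. ∎

**Corollary 4.7.** *If $F$ is simple, then $N\ne0$, and $\mathrm{Cor}_{g,n}\ne0$ for all $g\ge0$ and $n\ge1$.*

*Proof.* Choose $X$ with $p>0$ in (4.7). We have $\mathrm{Cor}_{0,1}=\eta\ne0$ and
$$\mathrm{Cor}_{g,1}(\bar S\iota_X\otimes1)=\sum_im\big(\alpha_i\otimes m(\beta_i\otimes\mathrm{Cor}_{g-1,1})\big).$$
If $\mathrm{Cor}_{g-1,1}\neq0$, two applications of Lemma 4.6(ii) show that this sum is non-zero. Composing $\mathrm{Cor}_{g,n}$ with $n-1$ counits returns $\mathrm{Cor}_{g,1}$. Finally, $z\neq0$ implies $w\ne0$, so $N\ne0$ by (4.6). ∎

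## 5 Proof of the main theorem

We first reduce invariance to the one-holed torus. Such a reduction is part of [FS1]; the splitting property gives a short direct proof.

**Proposition 5.1.** *If $zS\in\Bbbk z$, then $z$ splits, $zS=z$, and every $\mathrm{Cor}_{g,n}$ is invariant.*

*Proof.* The first two claims are trivial for $z=0$. Otherwise $zS=tz$ with $t\ne0$, and $w=\zeta t^{-1}z$ by (2.5). So $z$ splits by Lemma 4.4, and $zT=z$ by Lemma 4.5. Now (2.4) gives $t^3=t^2$, hence $t=1$.

We go through the operators of Section 2.3. Those of type 1 fix $\mathrm{Cor}_{g,n}$ because $F$ is cocommutative with trivial twist. Those of types 2 and 3 fix it by $zS=z$ and the first two identities of Lemma 4.5.

For type 4 write
$$\mathrm{Cor}_{g,n}=\Delta^{(n)}m\big(\mathrm{Cor}_{g-k,1}\otimes m(z\otimes y)\big),\qquad y=\mathrm{Cor}_{k-1,1}.$$
For type 5, let $y_0:{}^\vee(F^{\otimes n-j})\to F$ correspond under duality to $(1\otimes\Delta^{(n-j)})e$. From $\Delta^{(n)}=(\Delta^{(j)}m\otimes\Delta^{(n-j)})(1\otimes e)$ we get
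$$\mathrm{Cor}_{g,n}^\flat=\Delta^{(j)}m\big(\mathrm{Cor}_{g-k,1}\otimes m(z\otimes y)\big),\qquad y=m(\mathrm{Cor}_{k-1,1}\otimes y_0).$$
In both cases the third identity of Lemma 4.5 applies. ∎

**Proposition 5.2.** *If $F$ is Lagrangian, then $zS\in\Bbbk z$.*

*Proof.* Let $\mathcal E$ be the vector space of natural endomorphisms $\nu$ of the identity functor of $\mathcal D_F$ such that the image of each $\nu_M$ is a direct sum of copies of the simple module $F$. By Lemma 4.2 and the hypothesis, $N$ and $\Pi$ lie in $\mathcal E$. We claim that $\dim\mathcal E\le1$.

An element $\nu\in\mathcal E$ is determined by its components on indecomposable projective modules $U$. The image of $\nu_U$ is a semisimple quotient of $U$. So $\nu_U=0$ unless $U$ is the projective cover $U_F$ of $F$, and $\nu_{U_F}$ factors through the covering map $U_F\to F$. This embeds $\mathcal E$ in $\operatorname{Hom}_F(F,U_F)$.

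Now $U_F$ is a summand of $P\otimes F$ for some projective, hence injective, object $P\in\mathcal D$. Since $F$ is Frobenius, $-\otimes F$ is right adjoint to the exact forgetful functor, so $P\otimes F$ is injective in $\mathcal D_F$. Thus $U_F$ is an indecomposable injective module and has simple socle. This proves the claim.

As $N\ne0$ by Corollary 4.7, we have $\Pi=tN$ for some $t\in\Bbbk$. By (4.6), $z=tw=t\zeta\,zS^{-1}$. ∎

**Proposition 5.3.** *If $F$ is simple and $zS\in\Bbbk z$, then $F$ is Lagrangian.*

*Proof.* Let $L$ be a local module. By Proposition 5.1 the morphism $z$ splits, so (4.4) and Lemma 4.5 give $\operatorname{Av}(\rho_L)=\ell(z\otimes1)$. Choose $X$ with $p>0$ in (4.7). By (4.5),
$$N_{X\otimes L}=(1_X\otimes\ell)(\hat w_X\otimes1_L)=\sum_{i=1}^p\big[(1_X\otimes\ell)(a_i\otimes1_L)\big]\,\big[\ell(\beta_i\otimes1_L)\big].$$
This is a factorization $X\otimes L\xrightarrow{B}L^{\oplus p}\xrightarrow{A}X\otimes L$. Both maps are right $F$-linear because $\ell$ commutes with $r$.

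By Lemma 4.6(i), $B$ is an epimorphism. Suppose that $j=(j_i):Z\to L^{\oplus p}$ satisfies $Aj=0$. Tensoring with $X^\vee$ and applying $d_X$ gives $\sum_i\ell(\alpha_i\otimes j_i)=0$, so $j=0$ by Lemma 4.6(ii). Thus $A$ is a monomorphism, and the image of $N_{X\otimes L}$ is isomorphic to $L^{\oplus p}$.

By Lemma 4.2 this image is a subquotient of a direct sum of copies of the simple module $F$. Hence $L$ is a direct sum of copies of $F$. ∎

Next we dispose of the algebras that are not simple.

**Proposition 5.4.** *If $F$ is indecomposable and not simple, then $m(z\otimes z)=0$. Hence $\mathrm{Cor}_{g,n}=0$ for all $g\ge2$.*

*Proof.* For an ideal $I$, the orthogonal $I^\perp$ with respect to $\varepsilon m$, on either side, is the annihilator of $I$. The lengths of $I$ and $I^\perp$ add up to that of $F$. So $I\mapsto I^\perp$ is an order-reversing involution on ideals.

If a minimal ideal $I$ had $I^2\ne0$, then $I\cap I^\perp=0$ and $F=I\times I^\perp$, which the hypothesis excludes. Distinct minimal ideals also have product zero. So the sum $\Sigma$ of all minimal ideals satisfies $\Sigma^2=0$.

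Let $J$ be the largest nilpotent ideal. By (A) applied to $F/J$, it is an intersection of maximal ideals, and so $J^\perp\subset\Sigma$. It remains to show that the image of $z$ annihilates $J$.

Put $J^0=F$. The morphism $(\varepsilon m\otimes1)(1\otimes\Delta)=m$ sends $J^i\otimes J$ into $J^{i+1}$. Therefore
$$\Delta(J)\subset\bigcap_{i\ge0}\big((J^i)^\perp\otimes F+F\otimes J^{i+1}\big)=\sum_{i\ge1}(J^i)^\perp\otimes J^i .$$
For the equality, use the modular law and $(I\otimes F)\cap(F\otimes I')=I\otimes I'$. By induction, the intersection over $i\le k$ equals $\sum_{i=1}^k(J^i)^\perp\otimes J^i+F\otimes J^{k+1}$, and $J^{k+1}=0$ for large $k$.

By (2.1),
$$m(z\otimes1)=m(\rho_F\otimes1)(1_K\otimes\Delta).\tag{5.1}$$
By naturality, $\rho_F$ preserves each subobject $(J^i)^\perp$, and $m$ vanishes on $(J^i)^\perp\otimes J^i$. So (5.1) vanishes on $K\otimes J$. ∎

Finally we turn to the partition function. The use of projective characters to find simple projective objects is taken from [GR].

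**Proposition 5.5.** *Let $\operatorname{char}\Bbbk=0$. If $\mathrm{Cor}_{1,0}S\in\Bbbk\,\mathrm{Cor}_{1,0}$, then $\operatorname{FPdim}(F)^2\ge\operatorname{FPdim}(\mathcal D)$.*

*Proof.* Identify $f:K\to\mathbf 1$ with the natural endomorphism $\hat f$ of the identity functor. Write $f(U)$ for the scalar by which it acts on a simple object $U$. With $\operatorname{tr}_Y$ the right partial trace, put
$$\phi_Y=\operatorname{tr}_Y(\rho_Y),\qquad\psi_Y=\phi_Y\bar S .$$
Their components at $X$ are $\operatorname{tr}_Y(\mu_{X,Y})$ and, by Lemma 4.1(ii), $\operatorname{tr}_Y(\lambda_{X\otimes Y})$. Since $F$ is symmetric, $\mathrm{Cor}_{1,0}=\phi_F$.

By (4.1), $\phi_Y$ corresponds under $\omega$ to the internal character of $Y^\vee$. Internal characters are additive and multiplicative, and those of the simple objects are linearly independent [Sh1]. So $\phi$ is an injective algebra homomorphism on $\mathrm{Gr}(\mathcal D)\otimes\Bbbk$. The antipode sends the character of $Y$ to that of $Y^\vee$, and $\bar S^2=\zeta\gamma$. Hence
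$$\psi_Y\bar S=\zeta\,\phi_{Y^\vee}.\tag{5.2}$$

Let $U$ be simple and projective. It generates a semisimple block; let $e_U$ be the projector onto that block. By Lemma 4.1(i), each component of $\psi_Y$ factors through copies of $Y^\vee$. Applying this to simple $Y$ and using additivity, we get
$$\psi_{U^\vee}=t_Ue_U,\qquad\psi_Y(U)=t_U\,[Y:U^\vee]\tag{5.3}$$
for a scalar $t_U$. It is non-zero because $\phi_{U^\vee}\neq0$ and $\bar S$ is invertible.

Write $|Y|=\operatorname{FPdim}(Y)$ and $D=\operatorname{FPdim}(\mathcal D)$. These numbers lie in a real number field, which we embed in $\Bbbk$. Let $R=\sum_V|V|\,[P(V)]$, where $V$ runs over the simple objects and $P(V)$ is the projective cover. Then $[Y]R=|Y|R$ and $R^2=DR$ [EO].

Thus $\phi_R/D$ is a non-zero idempotent. Its components factor through projective objects, because $\operatorname{tr}_P(\mu_{X,P})$ factors through $X\otimes P\otimes P^\vee$. So the set $\mathcal U$ of simple objects on which it does not vanish consists of projective objects. A natural idempotent that vanishes on all simple objects is zero. Hence $\mathcal U\ne\emptyset$ and
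$$\phi_R=D\sum_{U\in\mathcal U}e_U=D\sum_{U\in\mathcal U}t_U^{-1}\psi_{U^\vee}.$$
Moreover $[Y]R=|Y|R$ gives $\phi_Y(V)=|Y|$ for $V\in\mathcal U$.

Compose the last display with $\bar S$ and evaluate at $V\in\mathcal U$. By (5.2), (5.3) and $[R:V^\vee]=|V|$,
$$t_V|V|=\zeta D\sum_{U\in\mathcal U}t_U^{-1}|U|.$$
So $t_V|V|$ does not depend on $V$, and therefore
$$t_V^2|V|^2=\zeta D\sum_{U\in\mathcal U}|U|^2 .$$

We have $\phi_F\ne0$, so the hypothesis gives $\psi_F=t\phi_F$ for a scalar $t$. Since $F^\vee\cong F$, (5.2) gives $t^2=\zeta$. Evaluation at $V\in\mathcal U$ gives $t_V[F:V^\vee]=t|F|$. Squaring, we obtain
$$|F|^2=[F:V^\vee]^2\,D\sum_{U\in\mathcal U}\frac{|U|^2}{|V|^2}.$$
This is an equality of real numbers. The multiplicity $[F:V^\vee]$ cannot be zero, and the sum is at least $1$. ∎

*Proof of Theorem 3.1.* Propositions 5.2 and 5.1 and Corollary 4.7 show that (a) implies (b). Clearly (b) implies (c).

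Assume (c). By Proposition 5.4, $F$ is simple. The operator $S$ on the first factor $K$ multiplies $\mathrm{Cor}_{g,n}$ by a scalar $t$. Composing with $n-1$ counits gives
$$m\big((zS-tz)\otimes\mathrm{Cor}_{g-1,1}\big)=0 .$$
By Corollary 4.7 and Lemma 4.6(ii) with $p=1$, we get $zS=tz$. This is (d), and (d) implies (a) by Proposition 5.3.

The equivalent conditions (a)–(d) imply (e) by composition with $\varepsilon$. In characteristic zero, (e) implies (a) by Proposition 5.5 and (B). ∎

## 6 Sewing, and invariants from module categories

Define $\Phi:F\to F^\vee$ by $d_F(\Phi\otimes1)=\varepsilon m$, and put $v=\iota_F(\Phi\otimes1)\Delta:F\to K$. In our conventions, $F$ is *modular* in the sense of [FS1, Def. 4.9] if $Sv=v$. The main theorem of [FS1] is a bijection between modular Frobenius algebra structures on an object and consistent systems of bulk correlators with that bulk object. Consistency means invariance under mapping class groups, compatibility with sewing, and non-degeneracy of the two-point correlator on the sphere.

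**Lemma 6.1.** *$F$ is modular iff $zS=z$. If this holds and $z\ne0$, then $\zeta=1$, so that $S$ has the customary normalization $S^2=\gamma^{-1}$.*

*Proof.* By (4.1), (5.1) and naturality of $\rho$,
$$\omega(1\otimes v)=\varepsilon m(z\otimes1).$$
Both $\omega$ and $\varepsilon m$ are non-degenerate. So the first claim follows once $S$ is self-adjoint for $\omega$.

Put $q=\Delta_K\Lambda$. Then $\omega(S\otimes1)=\omega(1\otimes S')$ with $S'=(1\otimes\omega)(q\otimes1)$. From $\gamma\Lambda=\Lambda$ we get $q=(\gamma\otimes\gamma)c_{K,K}\,q$. Naturality of the braiding and (2.3) now give
$$S'=\gamma\,\big(\omega(\gamma\otimes1)c_{K,K}\otimes1\big)(1\otimes q)=\gamma S\gamma^{-1}=S .$$

Since $\theta_F=1$, the morphism $u_F$ is the pivotal isomorphism, and symmetry of $F$ means $\Phi^\vee u_F=\Phi$. Cocommutativity and dinaturality give $\gamma v=\iota_{F^\vee}(u_F\otimes\Phi)\Delta=v$. If $Sv=v\ne0$, then $v=S^2v=\zeta v$. ∎

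**Theorem 6.2.** (i) *A Lagrangian algebra $F$ with trivial twist has a Frobenius counit, unique up to a scalar. With any such counit it is a modular Frobenius algebra, and so it defines a consistent system of bulk correlators.*

(ii) *Every modular Frobenius algebra is a product of finitely many algebras as in (i) and one, possibly zero, modular Frobenius algebra with $\mathrm{Cor}_{g,n}=0$ for all $g\ge2$. The simple modular Frobenius algebras are exactly those in (i).*

*Proof.* (i) The right module $F^\vee$ has trivial twist, so it is local by (2.2). Comparing lengths gives $F^\vee\cong F$ as modules, so $F$ is Frobenius; compare [DR]. The space $\operatorname{Hom}(F,\mathbf 1)\cong\operatorname{Hom}_F(F,F^\vee)$ is one-dimensional. The algebra is symmetric because $\theta_F=1$. Now apply Theorem 3.1 and Lemma 6.1.

(ii) Write $F$ as a product of indecomposable algebras $F_i$. Each is commutative symmetric Frobenius, and the components of $z$ are the corresponding morphisms $z_i$. So each $F_i$ is modular. The simple factors are Lagrangian by Proposition 5.3, and Proposition 5.4 applies to the others. ∎

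For Drinfeld centers the answer can be expressed through module categories. Let $\mathcal A$ be a pivotal finite tensor category. An indecomposable exact $\mathcal A$-module category $\mathcal M$ has an adjoint algebra
$$F_{\mathcal M}=\int_{M\in\mathcal M}\underline{\operatorname{Hom}}(M,M)\in\mathcal Z(\mathcal A).$$
Shimizu and Yadav [SY3, Thm. A] prove that $\mathcal M\mapsto F_{\mathcal M}$ is a bijection from equivalence classes of such module categories to isomorphism classes of Lagrangian algebras. They also show that $F_{\mathcal M}$ is symmetric Frobenius iff $\mathcal M$ is pivotal and unimodular. Their definition of Lagrangian agrees with ours by (B). Theorem 6.2 therefore gives:

**Corollary 6.3.** *Suppose that the induced pivotal structure makes $\mathcal Z(\mathcal A)$ ribbon. Then $\mathcal M\mapsto F_{\mathcal M}$ is a bijection from equivalence classes of pivotal unimodular indecomposable exact $\mathcal A$-module categories to isomorphism classes, as algebras, of simple modular Frobenius algebras in $\mathcal Z(\mathcal A)$.*

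If $\mathcal A=\mathcal C$ is modular, then $\mathcal Z(\mathcal C)\simeq\mathcal C\boxtimes\mathcal C^{\rm rev}$. Since $\mathcal C$ is spherical, its pivotal module categories are automatically unimodular (see [JY, §6]). Thus the bulk algebras proposed in [FS2] satisfy the bulk constraints at every genus, and there are no other simple solutions.

**Remark 6.4.** We compare with the earlier constructions.

(i) The algebras of [FSS] have underlying algebra $H^*$. The annihilator in $H$ of an ideal is a subcoalgebra and a one-sided ideal. By the fundamental theorem of Hopf modules it is $0$ or $H$, so these algebras are simple. They are Lagrangian because $\operatorname{FPdim}(H\text{-Bimod})=(\dim H)^2$. Theorem 3.1 thus contains Theorems 3.2 and 6.7 of [FSS].

(ii) For $k$ a positive multiple of $8$, the modular category of $k$ pairs of symplectic fermions contains a Lagrangian algebra $L$ with trivial twist [DR]. By Theorem 6.2 it gives a consistent system of correlators. This category has exactly two simple projective objects, whereas in $\mathcal C\boxtimes\mathcal C^{\rm rev}$ their number is a square. So it is not an enveloping category, and neither [FSS] nor [W] applies to it.

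(iii) Enveloping categories also contain solutions that do not come from special Frobenius algebras. The bulk algebra in [W] of a special symmetric Frobenius algebra $B\in\mathcal C$ is the adjoint algebra $F_B$ of its module category [W, Prop. 8.3]. By separability,
$$\operatorname{Hom}(Z,F_B)\cong\operatorname{Hom}_{B|B}(Z\otimes B,B)$$
is a natural retract of $\operatorname{Hom}_{\mathcal C}(Z,B)$. For projective $P$, the functor $X\mapsto\operatorname{Hom}(X\boxtimes P,F_B)$ is therefore a retract of $\operatorname{Hom}_{\mathcal C}(-,B\otimes P^\vee)$, and so it is exact.

Now let $\mathcal C$ and $L$ be as in (ii). Then $L\boxtimes L\in\mathcal C\boxtimes\mathcal C^{\rm rev}$ is Lagrangian with trivial twist, and the corresponding functor is $\operatorname{Hom}(-,L)\otimes\operatorname{Hom}(P,L)$. The object $L$ is not injective: it contains $\mathbf 1$ and has Frobenius–Perron dimension $2^{k+1}$, while the injective hull of $\mathbf 1$ has dimension $2^{2k}$. For $P$ a projective generator the functor is thus not exact. Hence $L\boxtimes L$ is a modular Frobenius algebra that is not of the form $F_B$.

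## References

[CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.

[DGGPR] M. De Renzi, A. Gainutdinov, N. Geer, B. Patureau-Mirand, I. Runkel, *3-dimensional TQFTs from non-semisimple modular categories*, Selecta Math. 28 (2022).

[DR] A. Davydov, I. Runkel, *Holomorphic symplectic fermions*, arXiv:1601.06451.

[EO] P. Etingof, V. Ostrik, *Finite tensor categories*, Moscow Math. J. 4 (2004).

[FFRS] J. Fröhlich, J. Fuchs, I. Runkel, C. Schweigert, *Correspondences of ribbon categories*, Adv. Math. 199 (2006).

[FS1] J. Fuchs, C. Schweigert, *Consistent systems of correlators in non-semisimple conformal field theory*, Adv. Math. 307 (2017), arXiv:1604.01143.

[FS2] J. Fuchs, C. Schweigert, *Bulk from boundary in finite CFT by means of pivotal module categories*, arXiv:2012.10159.

[FSS] J. Fuchs, C. Schweigert, C. Stigner, *Higher genus mapping class group invariants from factorizable Hopf algebras*, arXiv:1207.6863.

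[GR] A. Gainutdinov, I. Runkel, *Projective objects and the modified trace in factorisable finite tensor categories*, Compos. Math. 156 (2020).

[HR] A. Hofer, I. Runkel, *Non-semisimple CFT/TFT correspondence I: General setup*, arXiv:2511.21231.

[JY] D. Jaklitsch, H. Yadav, *⊗-Frobenius functors and exact module categories*, arXiv:2501.16978.

[KL] T. Kerler, V. Lyubashenko, *Non-Semisimple Topological Quantum Field Theories for 3-Manifolds with Corners*, Lecture Notes in Math. 1765 (2001).

[KO] A. Kirillov, V. Ostrik, *On a q-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories*, Adv. Math. 171 (2002).

[KR] L. Kong, I. Runkel, *Cardy algebras and sewing constraints, I*, Commun. Math. Phys. 292 (2009).

[L1] V. Lyubashenko, *Modular transformations for tensor categories*, J. Pure Appl. Algebra 98 (1995).

[L2] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Commun. Math. Phys. 172 (1995).

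[Sh1] K. Shimizu, *The monoidal center and the character algebra*, J. Pure Appl. Algebra 221 (2017).

[Sh2] K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, Adv. Math. 355 (2019).

[SY1] K. Shimizu, H. Yadav, *Commutative exact algebras and modular tensor categories*, arXiv preprint (2024).

[SY2] K. Shimizu, H. Yadav, *Transparent subalgebras and local module categories*, arXiv:2608.19153.

[SY3] K. Shimizu, H. Yadav, *Lagrangian algebras and Brauer–Picard groupoids of finite tensor categories*, arXiv:2611.40776.

[W] L. Woike, *The construction of correlators in finite rigid logarithmic conformal field theory*, arXiv:2507.22841.
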